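\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\mG}{\mathrm{G}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Quasi-isomorphisms between multi-directed graph complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph complexes}

\begin{abstract}
We give a short proof of \v Zivkovi\'c's theorem that the directed, oriented and sourced graph complexes, with any number of directions, have the homology of Kontsevich's graph complex. One homotopy, which inserts a vertex into an edge that cannot be contracted, handles the directed case and compares the sourced complex with the oriented one. The oriented case needs one more observation: the real $1$-chains of a graph that flow around some cycle form a space homotopy equivalent to the unit sphere in its first homology. This sphere accounts for the change of degree and parity.
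\end{abstract}

\maketitle

\section{Introduction}

A graph complex is a chain complex spanned by graphs, with a differential that contracts edges. Even the simplest one has largely unknown homology, but variants that come from quite different problems often turn out to be quasi-isomorphic. This paper is about the following variants, each depending on an integer $n$.
\begin{itemize}
\item The complex $\GC_n$ of undirected graphs, due to Kontsevich \cite{Kont1,Kont2}.
\item The complex $\mD\GC_n$ of directed graphs.
\item The complex $\mO\GC_n$ of \emph{oriented} graphs, i.e.\ directed graphs with no directed cycle.
\item The complex $\mS\GC_n$ of \emph{sourced} graphs, i.e.\ directed graphs in which some vertex has no incoming edge.
\item The complex $\mO_j\mS_k\mD_\ell\GC_n$, in which each edge is directed independently in $j+k+\ell$ colours, and graphs are required to be oriented in the first $j$ colours and sourced in the next $k$.
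\end{itemize}

Willwacher showed that $\mD\GC_n$ and $\mO\GC_{n+1}$ have the same homology as $\GC_n$, see \cite[Appendix K]{grt} and \cite{oriented}. \v Zivkovi\'c found another proof of the second result and extended it to several oriented colours in \cite{Multi}. In \cite{Sourced} he added the sourced case and obtained the general statement, which we reprove here.

\begin{thm}[\v Zivkovi\'c]
\label{thm:main}
Let $j,k,\ell\geq 0$ and $n\in\Z$.
\begin{enumerate}
\item There exists a quasi-isomorphism $g:\mO_j\mS_k\mD_\ell\GC_n\to\mO_j\mS_k\mD_{\ell+1}\GC_n$.
\item There exists a quasi-isomorphism $h:\mO_j\mS_k\mD_\ell\GC_n\to\mO_{j+1}\mS_k\mD_\ell\GC_{n+1}$.
\item The projection $\mO_j\mS_{k+1}\mD_\ell\GC_{n+1}\to\mO_{j+1}\mS_k\mD_\ell\GC_{n+1}$ is a quasi-isomorphism. So is its transpose, the inclusion $\mO_{j+1}\mS_k\mD_\ell\GC_{n+1}\hookrightarrow\mO_j\mS_{k+1}\mD_\ell\GC_{n+1}$ of the complexes with the vertex splitting differential.
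\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:main}
For all $j,k,\ell\geq0$ and $n\in\Z$ there exists a quasi-isomorphism $\GC_n\to\mO_j\mS_k\mD_\ell\GC_{n+j+k}$.
\end{cor}

The arXiv version of \cite{Sourced} words part (3) in terms of the inclusion, and the journal version in terms of the projection. Contracting an edge of an oriented graph can create a directed cycle and still leave a source. Hence the projection is the chain map for edge contraction, and the inclusion is the chain map for the transposed differential. We have stated both forms.

The proof in \cite{Sourced} rewrites the complexes in terms of skeleton graphs with infinitely many edge types, truncates them, defines $h$ by a signed sum over spanning trees, and analyses $h$ by three inductions. For $j=k=\ell=0$, Merkulov \cite{Merk} gave shorter proofs. They use reduced models and interpolating complexes with two types of vertices, one complex for the oriented case and one for the sourced case. Merkulov, Willwacher and Wolff \cite{MWW} used a complex with two types of vertices to compare $\GC_n$ and $\mO\GC_{n+1}$ as dg Lie algebras.

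The proof below needs no skeleton complexes, no second type of vertex and no spanning trees, and it is the same for any number of colours. It assumes no earlier result on graph homology. It does not address Lie brackets, and in part (2) it yields a canonical isomorphism on homology rather than a closed formula for $h$.

Several ingredients have a history. Homotopies that insert a $2$-valent vertex, and the splitting of a directed edge into symmetric and antisymmetric parts, are familiar from \cite{grt}. Proposition \ref{prop:passing} is standard and is proved as in \cite{grt,Multi}. The free edges of Section \ref{s:qi} correspond to the dotted edges of \cite{Multi}, and the fact that the homology in Proposition \ref{prop:cube} is one-dimensional is, in other language, proved in \cite{Multi,Sourced} by induction along a spanning tree. That proposition is also a relative of the theorems identifying complexes of acyclic subgraphs with spheres \cite{BW,ERW,Hult}. What appears to be new is the direct proof of part (3), and the use of the cycle space to obtain part (2) without constructing a chain map.

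\subsection*{Outline of the paper}

Section \ref{s:gc} defines the complexes. We express the signs through the first homology of a graph, so that passing from $n$ to $n+1$ amounts to tensoring with $\det H_1$.

In Section \ref{s:simpl} we first allow all $2$-valent vertices, which does not change the homology. Then a complex is acyclic as soon as each of its graphs has a ``frozen'' edge, which is never contracted and into which a new vertex can be inserted. For part (1) we freeze the antisymmetric edges. For part (3) we freeze the edges that enter the set of vertices reachable from a directed cycle.

Section \ref{s:qi} proves part (2). The ways of directing a graph are the corners of a cube, and the faces of this cube give a double complex. Its bottom row is the oriented complex, and the other rows are acyclic because they have frozen edges. Its columns have homology $\det H_1$, which gives the complex with one colour fewer and with $n$ in place of $n+1$.

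\section{Graph complexes}
\label{s:gc}

The ground field $\K$ has characteristic zero, so taking coinvariants of a finite group commutes with homology. We will also use that a complex is acyclic if it has an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ with acyclic quotients.

\subsection{Multi-directed graphs}

All graphs are finite and connected, have no vertex of valence less than $2$, and have a vertex of valence at least $3$. Multiple edges and tadpoles (edges with equal ends) are allowed. A graph with $v$ vertices and $e$ edges has \emph{loop number} $b=e-v+1$. If the edge $a$ is not a tadpole, $\Gamma/a$ is the graph obtained by contracting it. Tadpoles are never contracted.

An edge consists of two half-edges, and a \emph{direction} declares one of them to be the \emph{head}. A \emph{cycle} is a non-empty closed path without repeated vertices or edges, together with a direction of travel. In particular, a tadpole gives two cycles. A cycle is \emph{directed} if it follows the directions of its edges. A \emph{source} is a vertex with no head attached.

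\begin{defi}[Admissible graph]
Fix disjoint sets of colours $J,K,L$ of sizes $j,k,\ell$. A \emph{coloured graph} is a graph with a direction on each edge in each colour. It is \emph{admissible} if it has no directed cycle in any colour of $J$ and has a source in each colour of $K$. A $2$-valent vertex is \emph{passing} if, in each colour, exactly one of its two half-edges is a head.
\end{defi}

To \emph{subdivide} an edge is to insert a passing vertex into it, both pieces inheriting its directions.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[]
\item If $\Gamma$ has a directed cycle in some colour, or no source in some colour, then the same holds for $\Gamma/a$.
\item A subdivision of $\Gamma$ is admissible if and only if $\Gamma$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
A directed cycle contracts to a non-empty closed directed walk, which contains a directed cycle. If $\Gamma$ has no source, some edge other than $a$ enters the tail of $a$, so the merged vertex is not a source either. Subdivision neither creates nor destroys directed cycles or sources.
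\end{proof}

\subsection{The differential}

Let $\det E(\Gamma)$ be the one-dimensional $\K$-vector space generated by the orderings of the edges, with an odd permutation acting by $-1$. Let $\det H_1(\Gamma)$ be the one generated by the two orientations of the real vector space $H_1(\Gamma)=H_1(\Gamma;\R)$, taken to be negatives of each other. Put
$$
\ori_n(\Gamma):=\det E(\Gamma)\otimes\big(\det H_1(\Gamma)\big)^{\otimes n}.
$$
The square of $\det H_1(\Gamma)$ is canonically trivial, so only the parity of $n$ matters here. Contraction gives a map $\ori_n(\Gamma)\to\ori_n(\Gamma/a)$: move $a$ to the last place, delete it, and use the canonical isomorphism $H_1(\Gamma)\cong H_1(\Gamma/a)$. From now on we abbreviate $\mO_j\mS_k\mD_\ell$ to $\mM$.

\begin{defi}[Graph complexes]
Let
$$
\mM\mG_n:=\bigoplus_\Gamma\ori_n(\Gamma)_{\Aut\Gamma},\qquad \delta\Gamma:=\sum_a\Gamma/a.
$$
The first sum runs over isomorphism classes of admissible graphs, and $\Gamma$ has degree $e-nb$. The second runs over the edges that are not tadpoles, and inadmissible terms are set to zero. The complex $\mM\GC_n$ is the quotient of $\mM\mG_n$ by the span of the graphs with a passing vertex.
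\end{defi}

Contracting two edges in the two possible orders gives opposite signs, and by Lemma \ref{lem:basic} discarding inadmissible graphs means passing to a quotient complex. So $\delta^2=0$. Proposition \ref{prop:passing} will show that $\delta$ descends to $\mM\GC_n$. The differential preserves $b$, and the complexes are finite-dimensional in each degree and loop number.

\begin{rem}
These are the complexes of \cite{Sourced}, where $\mM\mG_n$ is called $\mM\mathrm{fGCc}^{\varnothing}_n$. The degrees agree, since $e-nb=n(v-1)+(1-n)e$, and for even $n$ the sign rules are the same. For odd $n$, the sign in \cite{Sourced} is given by an ordering $x_1,\dots,x_v$ of the vertices and an auxiliary direction on each edge. The translation is standard, see \cite[Section 2.3.1]{CV}. Order the edges as $a_1,\dots,a_e$, choose $1$-chains $y_i$ with boundary $x_i-x_1$, and orient $H_1(\Gamma)$ by the $z\in\Lambda^bH_1(\Gamma)$ for which
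$$
z\wedge y_2\wedge\dots\wedge y_v=a_1\wedge\dots\wedge a_e.
$$
The resulting element of $\ori_n(\Gamma)$ is independent of the ordering of edges, and it changes sign when two vertices are exchanged or an edge is flipped. If $a_e$ goes from $x_i$ to $x_v$ we may take $y_v=y_i+a_e$, so contracting $a_e$ has sign $+$ in both conventions.
\end{rem}

\subsection{The extra colour}

The theorem compares $\mM\GC$ with complexes having one more colour, which we call \emph{black}. We write
$$
\mD\mM:=\mO_j\mS_k\mD_{\ell+1},\qquad \mS\mM:=\mO_j\mS_{k+1}\mD_\ell,\qquad \mO\mM:=\mO_{j+1}\mS_k\mD_\ell,
$$
and regard the black directions as labels on the edges of an admissible graph. Thus ``admissible'' and ``subdivide'' will refer only to the $j+k+\ell$ old colours. A graph without black directed cycles has a black source. By Lemma \ref{lem:basic}, killing the graphs with a black directed cycle is therefore a surjective chain map $\mS\mM\mG_n\to\mO\mM\mG_n$, the \emph{projection}.

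\section{Simplification of graph complexes}
\label{s:simpl}

\subsection{Passing vertices}

\begin{prop}
\label{prop:passing}
The graphs with a passing vertex span an acyclic subcomplex of $\mM\mG_n$. Hence $\mM\mG_n\to\mM\GC_n$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
An admissible graph arises from a unique admissible graph $\Phi$ without passing vertices by replacing each edge with a string of $m\geq1$ edges. In a string with $m\geq2$, the $m$ contractions give the same graph with alternating signs. So each string contributes a tensor factor
$$
P=\big(P_1\xleftarrow{\;0\;}P_2\xleftarrow{\;\cong\;}P_3\xleftarrow{\;0\;}P_4\xleftarrow{\;\cong\;}\cdots\big),
$$
where $P_m\cong\K$ stands for the string of length $m$. This is the direct sum of $P_1$ and an acyclic complex. Any other contraction merges two non-passing vertices, so it lowers the number of such vertices and keeps all passing ones. It follows that the graphs with a passing vertex span a subcomplex.

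Filter this subcomplex by the number of non-passing vertices. Up to shifts and signs, the associated graded complex is the sum over $\Phi$ of the $\Aut\Phi$-coinvariants of $P^{\otimes E(\Phi)}/P_1^{\otimes E(\Phi)}$. This is acyclic by the K\"unneth formula.
\end{proof}

\subsection{Frozen half-edges}

Let $p$ be a half-edge of an admissible graph $\Gamma$, attached to the vertex $x$. Let $s_p\Gamma$ be obtained by subdividing the edge of $p$ with a new vertex $x'$. We regard the piece between $x$ and $x'$ as a new edge $u$, and the other piece as the old edge, with $p$ now attached to $x'$. Put $u$ last in the ordering of edges, and identify the first homology groups by contracting $u$. Then
\begin{equation}
\label{eq:cone}
(s_p\Gamma)/u=\Gamma,\qquad (s_p\Gamma)/a=-s_p(\Gamma/a)
\end{equation}
for every edge $a$ of $\Gamma$ that is not a tadpole and does not contain $p$. The minus sign comes from moving $a$ past $u$. By Lemma \ref{lem:basic}, the graph $s_p\Gamma$ is admissible, and $(s_p\Gamma)/a$ is admissible exactly when $\Gamma/a$ is.

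We apply this in complexes $C$ of the following kind. The generators are admissible graphs with labels on their edges, taken up to isomorphism and sign. The labels determine a set of \emph{active} edges, none of them a tadpole, and a set of \emph{frozen} half-edges. The differential is the sum of the contractions of active edges, inadmissible terms being zero. In forming $s_p\Gamma$ we give $u$ a fixed label. Both contraction and $s_p$ keep the labels of the other edges, together with any signs that these labels carry.

\begin{lemma}
\label{lem:frozen}
Suppose that for every generator $\Gamma$ of $C$:
\begin{enumerate}
\item[(a)] $\Gamma$ has a frozen half-edge;
\item[(b)] active edges contain no frozen half-edge, and contracting one of them preserves the set of frozen half-edges;
\item[(c)] if $p$ is frozen, then $s_p\Gamma$ is a generator with the same frozen half-edges as $\Gamma$, and its active edges are $u$ and the active edges of $\Gamma$.
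\end{enumerate}
Then $C$ is acyclic.
\end{lemma}
\begin{proof}
The complex splits according to the number $f\geq1$ of frozen half-edges. Let $s\Gamma:=\sum_{p\text{ frozen}}s_p\Gamma$. By \eqref{eq:cone},
$$
\delta s\Gamma=\sum_{p\text{ frozen}}\Big(\Gamma-\sum_{a\text{ active}}s_p(\Gamma/a)\Big)=f\,\Gamma-s\delta\Gamma.
$$
So $s/f$ is a contracting homotopy.
\end{proof}

\subsection{Directed graphs}

\begin{prop}
\label{prop:directed}
The map $\mM\mG_n\to\mD\mM\mG_n$ that averages over all choices of black directions is a quasi-isomorphism.
\end{prop}
\begin{proof}
On each edge, replace the two black directions by the labels
$$
\sigma:=\tfrac12(\rightarrow+\leftarrow),\qquad\alpha:={\rightarrow}-{\leftarrow}.
$$
Contraction forgets the direction of the contracted edge, so a $\sigma$-edge is contracted with coefficient $1$ and an $\alpha$-edge with coefficient $0$. Hence $\mD\mM\mG_n$ splits into the span of the graphs without $\alpha$-edges and the span of the remaining graphs. Averaging identifies $\mM\mG_n$ with the first summand. In the second, the active edges are the $\sigma$-edges other than tadpoles. Freeze both halves of every $\alpha$-edge and give $u$ the label $\sigma$. By Lemma \ref{lem:frozen}, the second summand is acyclic.
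\end{proof}

\subsection{Sourced graphs}

\begin{prop}
\label{prop:sourced}
The projection $\mS\mM\mG_n\to\mO\mM\mG_n$ is a quasi-isomorphism for every $n$.
\end{prop}
\begin{proof}
All directions in this proof are black. The kernel is spanned by the graphs that have both a source and a directed cycle. In such a graph, let $A$ be the set of vertices that lie on a directed cycle or can be reached from one by a directed path, and let $B$ be the set of the other vertices. Both sets are non-empty, since sources lie in $B$. No edge goes from $A$ to $B$, so by connectedness some edge goes from $B$ to $A$.

The image of $A(\Gamma)$ in $\Gamma/a$ lies in $A(\Gamma/a)$. Therefore contracting an edge with an end in $B$ lowers $|B|$. Contracting an edge with both ends in $A$ preserves $B$ and the sources, because $B$ still contains no directed cycle and receives no edge from outside. Filter the kernel by $|B|$. In the associated graded complex, the active edges are the edges with both ends in $A$, other than tadpoles.

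Freeze the heads of the edges going from $B$ to $A$. Conditions (a) and (b) of Lemma \ref{lem:frozen} have just been checked. Direct $u$ from $x$ to $x'$, so that for $w\in B$ and $x\in A$ the operation $s_p$ is
$$
w\longrightarrow x\qquad\longmapsto\qquad w\longrightarrow x'\overset{u}{\longleftarrow}x.
$$
The vertex $x'$ has no outgoing edge, so no directed cycle is created. Directed paths starting in $A$ stay in $A$, so they do not use the altered edge. Thus $A(s_p\Gamma)=A(\Gamma)\cup\{x'\}$, while $B$ and the sources are unchanged. This gives (c), so the kernel is acyclic.
\end{proof}

\section{The quasi-isomorphism for oriented graphs}
\label{s:qi}

\subsection{The cube of directions}

Let $C_1(\Gamma)\cong\R^e$ be the space of real $1$-chains of a graph $\Gamma$. It contains $H_1(\Gamma)$, and we regard each cycle $\gamma$ as an element of $H_1(\Gamma)$. For a chain $y$, let $m_\gamma(y)$ be the least coefficient of $y$ on the edges of $\gamma$, measured in the direction of $\gamma$, and let $m(y):=\max_\gamma m_\gamma(y)$. Put
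$$
Q(\Gamma):=[-1,1]^e\subset C_1(\Gamma),\qquad W(\Gamma):=\{y\in Q(\Gamma)\mid m(y)=1\}.
$$
A $q$-dimensional face of the cube $Q(\Gamma)$ is given by leaving $q$ edges \emph{free} and choosing on each other edge a black direction, in which its coefficient is to be $1$. The set $W(\Gamma)$ is the union of the faces whose directed edges contain a directed cycle.

For an edge $a$ that is not a tadpole, let $\pi_a:C_1(\Gamma)\to C_1(\Gamma/a)$ forget the coefficient of $a$. It restricts to the canonical isomorphism on $H_1$. It does not decrease $m$, because the image of a cycle contains a cycle. So it induces a cellular map of the pairs $(Q,W)$. On cellular chains, this map deletes $a$ from a face if $a$ is directed, and kills the face if $a$ is free.

\begin{prop}
\label{prop:cube}
The homology $H_q(Q(\Gamma),W(\Gamma);\K)$ vanishes for $q\neq b$ and is isomorphic to $\det H_1(\Gamma)$ for $q=b$. The isomorphism commutes with isomorphisms of graphs and with the maps $\pi_a$.
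\end{prop}
\begin{proof}
We omit $\Gamma$ from the notation. Let $U:=\{y\in C_1\mid m(y)>0\}$. Whether $y$ lies in $U$ depends only on the signs of its coefficients. We have $H_1\cap U=H_1\setminus\{0\}$: a non-zero element of $H_1$ flows out of every vertex that it flows into, so following the flow leads to a cycle. The inclusions of pairs
\begin{equation}
\label{eq:pairs}
(Q,W)\hookrightarrow(C_1,U)\hookleftarrow(H_1,H_1\setminus\{0\})
\end{equation}
commute with isomorphisms and with the maps $\pi_a$. The pair on the right has homology $\det H_1$, in degree $b$. Since $Q$, $C_1$ and $H_1$ are contractible, it suffices to show that the inclusions of $W$ and of $H_1\setminus\{0\}$ into $U$ are homotopy equivalences.

For $y\in U$, let $t(y)\in W$ be the chain $y/m(y)$ with its coefficients truncated to $[-1,1]$, and let
$$
r(y):=\sum_\gamma\max\{m_\gamma(y),0\}\,\gamma\in H_1.
$$
Both maps are continuous. Each cycle that contributes to $r(y)$ agrees in sign with $y$ on all its edges, so nothing cancels and $r(y)\neq0$. Moreover, every non-zero coefficient of $t(y)$ or $r(y)$ has the same sign as the corresponding coefficient of $y$. Hence the segments from $y$ to $t(y)$ and from $y$ to $r(y)$ lie in $U$. For $y\in W$ the first segment is constant, and for $y\in H_1\setminus\{0\}$ the second lies in $H_1\cap U$. So $t$ and $r$ are homotopy inverses of the two inclusions.
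\end{proof}

\subsection{The double complex}

\begin{prop}
\label{prop:oriented}
There is a canonical degree-preserving isomorphism $H(\mM\mG_n)\cong H(\mO\mM\mG_{n+1})$.
\end{prop}
\begin{proof}
Fix the loop number $b$. For $e,q\geq0$ let
$$
X_{e,q}:=\bigoplus_\Gamma\Big(\ori_{n+1}(\Gamma)\otimes C^{\mathrm{cell}}_q\big(Q(\Gamma),W(\Gamma);\K\big)\Big)_{\Aut\Gamma},
$$
where the sum runs over isomorphism classes of admissible graphs with $e$ edges and loop number $b$. Let $\partial$ be the cellular boundary. Let $\delta$ be the sum of the edge contractions, acting on the second factor by $\pi_a$, with inadmissible terms set to zero. As before $\delta^2=0$, and $\delta$ commutes with $\partial$ because each $\pi_a$ is cellular. So $X$ is a first quadrant double complex, with total differential $\delta+(-1)^e\partial$. We give $X_{e,q}$ the degree $e+q-(n+1)b$ and compute the total homology in two ways.

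\emph{Rows.} The complex $(X_{\bullet,q},\delta)$ is spanned by admissible graphs with $q$ free edges and black directions on the other edges, without a black directed cycle. The active edges are the directed edges whose contraction creates no black directed cycle. For $q=0$ this is the part of $\mO\mM\mG_{n+1}$ with loop number $b$, in the correct degrees.

For $q>0$, freeze both halves of every free edge and direct $u$ from $x$ to $x'$. Conditions (a) and (b) of Lemma \ref{lem:frozen} are clear. The only directed edge at $x'$ is $u$, so $u$ lies on no black directed cycle, either in $s_p\Gamma$ or after another edge is contracted. This gives (c). Hence all rows with $q>0$ are acyclic, and the total homology is that of the row $q=0$.

\emph{Columns.} By Proposition \ref{prop:cube}, the homology of $(X_{e,\bullet},\partial)$ is concentrated in $q=b$, where it equals
$$
\bigoplus_\Gamma\big(\ori_{n+1}(\Gamma)\otimes\det H_1(\Gamma)\big)_{\Aut\Gamma}=\bigoplus_\Gamma\ori_n(\Gamma)_{\Aut\Gamma}.
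$$
Its degree is $e+b-(n+1)b=e-nb$. Since the isomorphism of Proposition \ref{prop:cube} commutes with the maps $\pi_a$, the differential induced by $\delta$ is that of $\mM\mG_n$. Hence the total homology is also the homology of the part of $\mM\mG_n$ with loop number $b$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Proposition \ref{prop:passing} holds for any numbers of colours, so it applies to $\mM$, $\mD\mM$, $\mS\mM$ and $\mO\mM$. Combined with Propositions \ref{prop:directed} and \ref{prop:oriented}, it gives
$$
H(\mD\mM\GC_n)\cong H(\mM\GC_n)\cong H(\mO\mM\GC_{n+1}).
$$
A complex over a field is the direct sum of its homology and an acyclic complex, so every isomorphism of homology is induced by a chain map. This proves (1) and (2).

The projection commutes with the quotient maps of Proposition \ref{prop:passing}. So Proposition \ref{prop:sourced} shows that $\mS\mM\GC_{n+1}\to\mO\mM\GC_{n+1}$ is a quasi-isomorphism. Dualizing in each degree and loop number preserves quasi-isomorphisms, and it turns edge contraction into vertex splitting and the projection into the inclusion. This proves (3).

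For the corollary, add the colours one at a time. A directed colour is added by (1), an oriented colour by (2), and a sourced colour by (2) followed by a quasi-inverse of the projection in (3).
\end{proof}

\end{document}
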